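# Positive definiteness of variable-step convolution kernels beyond convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Tang and Zhou proved that positive, monotone, log-convex variable-step kernels are positive definite. They asked for weaker conditions that cover second-order schemes. We prove an explicit lower bound for the quadratic form of an arbitrary real kernel. The resulting test contains their theorem and its later convexity-based extensions. Unlike those criteria, it is passed by the second-order averaged (L1⁺) formula on every mesh, for completely monotone memory kernels. We also find the best possible coercivity bound for this formula over all meshes, and lower the step-ratio threshold for positive definiteness of Alikhanov's formula from 0.475329 to 1/6.

## 1. Known and new results

Fix $n\ge2$ and real numbers $a^{(k)}_{k-l}$, $1\le l\le k\le n$. Put
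$$Q(w)=\sum_{k=1}^n w_k\sum_{l=1}^k a^{(k)}_{k-l}w_l .$$
Then $2Q(w)=w^TSw$, where $S_{kk}=2a_0^{(k)}$ and $S_{kl}=S_{lk}=a^{(k)}_{k-l}$ for $l<k$. Extend $S$ by zero outside $\{1,\dots,n\}^2$, and define
$$m_{ij}=m_{ji}=S_{i,j+1}-S_{ij}-S_{i+1,j+1}+S_{i+1,j}\quad(0\le j<i\le n),\qquad d_k=m_{k,k-1}.$$

### 1.1 Earlier general criteria

**(i)** Liao, Tang and Zhou [1, Theorem 1.1] proved that $Q$ is positive definite if, at every level $k$,
$$a^{(k)}_j>0,\qquad a^{(k-1)}_{j-1}>a^{(k)}_j,\qquad a^{(k-1)}_{j-1}a^{(k)}_{j+1}\ge a^{(k-1)}_ja^{(k)}_j,\qquad a^{(k)}_{j-1}\ge a^{(k)}_j .$$
These are their conditions C1–C4.

**(ii)** Liao, Liu and Lyu [4], extending Ji, Zhu and Liao [3], impose C1–C4 after replacing $a_0^{(k)}$ by $(2-\sigma)a_0^{(k)}$, for some $\sigma\in[0,2)$. They obtain positive definiteness and $2Q\ge\sigma\sum_k a_0^{(k)}w_k^2$.

**(iii)** Quan, Tang and Yang [2, Lemma 2.1] use additive convexity in place of C3, for positive matrices with strictly monotone rows. Liao, Liu and Zhao [5] obtain the bound in (ii) from weak monotonicity and additive convexity.

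These are the strongest general algebraic criteria for variable steps that I know of. Each forces all $m_{ij}\ge0$ (see §2). Karaa [7, 8] has further criteria for uniform steps, including some for nonconvex sequences.

### 1.2 Two second-order formulas

Let $0=t_0<\dots<t_n$, $\tau_k=t_k-t_{k-1}$ and $r_k=\tau_k/\tau_{k-1}$. Call $\kappa\not\equiv0$ *admissible* if it is completely monotone, integrable near $0$, and tends to $0$ at infinity. By Bernstein's theorem,
$$\kappa(t)=\int_{(0,\infty)}e^{-\rho t}\,d\nu(\rho),\qquad \nu\ge0,\qquad \int\min(1,\rho^{-1})\,d\nu<\infty .$$
The main example is $\kappa_\alpha(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$, for which $d\nu=\pi^{-1}\sin(\pi\alpha)\rho^{\alpha-1}d\rho$.

The *averaged* (Crank–Nicolson, or L1⁺) kernels are
$$a^{(k)}_{k-l}=\frac1{\tau_k\tau_l}\int_{t_{k-1}}^{t_k}\int_{t_{l-1}}^{\min(t,t_l)}\kappa(t-s)\,ds\,dt. \tag{1}$$
They are known to inherit positivity from $\kappa$ [9], but they can violate C4. Remarks 4.1–4.2 and Section 5 of [1] ask for algebraic conditions that cover them. For $\kappa_\alpha$, [4] answers this under a step-ratio restriction, with $\sigma=0$, and leaves the estimate of the minimum eigenvalue open.

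*Alikhanov's L2-1$_\sigma$ formula* [10] is recalled in §5. Quan and Wu [6] proved that its form is positive when all $r_k\ge0.475329$. They also allow $r_k>0.356341$ under an additional condition coupling consecutive ratios.

### 1.3 New results

Choose $\theta_0,\dots,\theta_n\in[0,1]$. Write $\bar\theta_i=1-\theta_i$ and $m^\pm=\max(\pm m,0)$. Define
$$H_k=\sum_{\substack{0\le j\le n\\ j\le k-3\ \text{or}\ j\ge k+2}}\min\big(\bar\theta_{k-1}m^+_{k-1,j},\ \theta_km^+_{kj}\big),\qquad N_k=\sum_{\substack{j<k\le i\\ i-j\ge2}}(i-j)\,m^-_{ij},$$
$$f_k=\bar\theta_{k-1}\bar\theta_{k+1}m^+_{k+1,k-1}\quad(1\le k<n),\qquad g_k=\theta_{k-2}\theta_km^+_{k,k-2}\quad(1<k\le n).$$
All other $f_k$ and $g_k$ are zero. For $\varepsilon\in[0,1]$, put
$$\lambda_k=d_k-N_k+\tfrac13H_k+\varepsilon\Big[\tfrac13(f_k+g_k)-\max(f_{k-1},g_{k+1})\Big].$$
All the $\lambda_k$ can be computed in $O(n^2)$ operations.

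**Theorem 1 (main theorem).** For every real kernel and every choice of the parameters,
$$2Q(w)\ge\sum_{k=1}^n\lambda_kw_k^2\qquad(w\in\mathbb R^n). \tag{2}$$
In particular, $Q$ is positive definite if all $\lambda_k>0$. Moreover:

- **(a)** Under the hypotheses of [4] or [5], taking $\varepsilon=0$ gives $\lambda_k\ge\sigma a_0^{(k)}+\frac13H_k$. Under C1–C4 this holds with $\sigma=1$.
- **(b)** Under the hypotheses of [1], [2] or [4], the parameters can be chosen so that all $\lambda_k>0$.
- **(c)** The coefficient $\frac13$ of $H_k$ cannot be increased.

The main new term is $H_k$. It extracts coercivity from the whole memory, and so allows the near-diagonal convexity condition $d_k\ge0$ to fail. The next theorem shows that this is what the averaged formula needs.

**Theorem 2.** Consider the kernels (1).

- **(a)** Take $\varepsilon=1$, $\theta_0=1$, $\theta_n=0$, and $\theta_i=\tau_i/(\tau_i+\tau_{i+1})$ otherwise. Then all $\lambda_k>0$, for every admissible $\kappa$ and every mesh.
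- **(b)** Let $\kappa=\kappa_\alpha$ and let $B\ge0$ be an integer. There is a mesh for which $S$ has no splitting $S=M+T$ with $M$ symmetric, all $m_{ij}(M)\ge0$, and $T$ positive semidefinite of bandwidth $B$.

Part (a) answers the question of [1] for admissible kernels, with no mesh restriction. By part (b), criteria (i)–(iii) cannot do so, even after a local part of any fixed bandwidth is split off.

For the last two results, say that a kernel has a *gradient structure with weights $\Lambda_k$* if
$$2w_k\sum_{l=1}^ka^{(k)}_{k-l}w_l\ge G_k-G_{k-1}+\Lambda_kw_k^2\qquad(1\le k\le n),$$
where $G_0=0$ and $G_k$ is a nonnegative quadratic form in $w_1,\dots,w_k$. Summing gives $2Q\ge\sum_k\Lambda_kw_k^2$. Define
$$\psi(x)=\frac2x-\frac4{x^2}\tanh\frac x2>0,\qquad \Lambda(\tau)=\int\psi(\rho\tau)\,d\nu(\rho).$$

**Theorem 3 (sharp coercivity).** For admissible $\kappa$, the kernels (1) have a gradient structure with weights $\Lambda(\tau_k)$ on every mesh. A function $\phi$ satisfies $2Q\ge\sum_k\phi(\tau_k)w_k^2$ for all $n$, all meshes and all $w$ if and only if $\phi\le\Lambda$.

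For $\kappa_\alpha$, we have $\Lambda(\tau_k)=\sigma_*(\alpha)\,a_0^{(k)}$, where
$$\sigma_*(\alpha)=16\,\Gamma(3-\alpha)\sin\frac{\pi\alpha}2\;\pi^{\alpha-3}\,(1-2^{\alpha-3})\,\zeta(3-\alpha).$$

**Theorem 4.** On every mesh, Alikhanov's kernels have a gradient structure with weights
$$\alpha\Lambda(\tau_k)+\frac{1-\eta_k}{\Gamma(1-\alpha)}\,\tau_k^{-\alpha},\qquad \eta_1=0,\qquad \eta_k=\frac{\alpha(2r_k)^\alpha}{54\,r_k^3(1+r_k)^2}\quad(k\ge2),$$
where $\Lambda$ is formed from $\kappa_\alpha$. If all $r_k\ge1/6$, then all $\eta_k<1$, so $Q$ is positive definite for every $\alpha\in(0,1)$. Some restriction on the mesh is necessary.

## 2. Proof of Theorem 1

Let $u_0=0$ and $u_i=w_1+\dots+w_i$. Telescoping gives
$$S_{kl}=\sum_{i\ge k,\ j<l}m_{ij}\quad(l\le k),\qquad\text{hence}\qquad 2Q=\sum_{0\le j<i\le n}m_{ij}(u_i-u_j)^2. \tag{3}$$
This is a variable-step form of Pólya's decomposition of a convex kernel, and is essentially the summed identity of [5]. We will bound the terms with $i-j\ge2$ from below in groups of four.

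**Lemma 5.** Let $P_{ij}\ge0$ be weights on the four corners $i\in\{k-1,k\}$, $j\in\{l-1,l\}$. Then
$$3\sum_{i,j}P_{ij}(u_i-u_j)^2\ge w_k^2\sum_j\min_iP_{ij}+w_l^2\sum_i\min_jP_{ij}.$$

*Proof.* Each side equals the integral over $t>0$ of the same expression with weights $\mathbf 1_{\{P_{ij}>t\}}$. So we may assume that every weight is $0$ or $1$.

Write $U=u_i-u_j$ for the value at a corner. The right side is then the sum of $(U-U')^2$ over the pairs of corners of weight $1$ that share an index.

If at most three corners have weight $1$, even the sum over all their pairs is at most $3\sum U^2$. If all four do, the right side is $2(w_k^2+w_l^2)$, while
$$\sum U^2=w_k^2+w_l^2+(u_k+u_{k-1}-u_l-u_{l-1})^2.\qquad\square$$

**Proof of (2).** By Cauchy–Schwarz, $(u_i-u_j)^2\le(i-j)\sum_{j<k\le i}w_k^2$. Put $s_k=\varepsilon\max(f_{k-1},g_{k+1})$. Then (3) gives
$$2Q\ge\sum_k(d_k-N_k-s_k)w_k^2+E,\qquad E=\sum_ks_kw_k^2+\sum_{i-j\ge2}m^+_{ij}(u_i-u_j)^2 .$$

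Set $u_{-1}=u_0$ and $u_{n+1}=u_n$, so that $w_0=w_{n+1}=0$. Call $(k,l)$ a *tile* if $l\ge0$, $k\le n+1$ and $k-l\ge2$. Let $\omega_{i,i}=\theta_i$ and $\omega_{i,i+1}=\bar\theta_i$. Give the corner $(i,j)$ of the tile $(k,l)$ weight $0$ if $i=n+1$ or $j=-1$. Otherwise give it weight
$$\omega_{i,k}\,\omega_{j,l}\,m^+_{ij}\quad\text{if } i-j\ge2,\qquad\qquad s_i\quad\text{if } i-j=1 .$$

A pair $(i,j)$ with $i-j\ge2$ receives total weight at most $m^+_{ij}$ from all tiles. The pair $(i,i-1)$ is a corner only of the tile $(i+1,i-1)$. Hence $E$ is at least the sum over all tiles of $\sum P_{ij}(u_i-u_j)^2$.

Apply Lemma 5 to each tile and collect the coefficient of $w_k^2$, for $1\le k\le n$. It has one minimum for each $l$ with $|l-k|\ge2$ and each $j\in\{l-1,l\}$.

- If $j\le k-3$ or $j\ge k+2$, both $l=j$ and $l=j+1$ occur. Since $\theta_j+\bar\theta_j=1$, these terms sum to $H_k$.
- If $j=k+1\le n$, only $l=k+2$ occurs. It gives $\min(f_k,s_{k+1})\ge\varepsilon f_k$.
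- If $j=k-2\ge0$, only $l=k-2$ occurs. It gives $\min(g_k,s_{k-1})\ge\varepsilon g_k$.

Thus $3E\ge\sum_k(H_k+\varepsilon f_k+\varepsilon g_k)w_k^2$, which proves (2).

**Proof of (a).** Let $\tilde S=S-\sigma\operatorname{diag}(a_0^{(k)})$, with mixed differences $\tilde m_{ij}$. Positivity and the two monotonicity conditions give $\tilde m_{ij}\ge0$ when $j=0$ or $i=n$.

For the other indices, $\tilde m_{ij}\ge0$ is exactly additive convexity. It also follows from C1–C4 for $\tilde S$. Indeed, write
$$(A,B,C,D)=(\tilde S_{i,j+1},\ \tilde S_{ij},\ \tilde S_{i+1,j+1},\ \tilde S_{i+1,j}).$$
Then $0<B,C\le A$ and $AD\ge BC$, so
$$\tilde m_{ij}=A-B-C+D\ge(A-B)(A-C)/A\ge0 .$$
Consequently $N_k=0$ and $d_k\ge\sigma a_0^{(k)}$.

**Proof of (b).** Under [1] or [4], all $m_{ij}\ge0$, and C1–C2 give $m_{i0}>0$ for every $i$. Take $\theta_0=1$, $\theta_1=0$, and all other $\theta_i=\frac12$. Then:

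- $d_1>0$;
- $g_2>0$ and $f_1=g_3=0$;
- $H_k>0$ for $k\ge3$, from the term $j=0$.

So all $\lambda_k>0$ for small $\varepsilon>0$. Under [2], all $m_{ij}\ge0$ and every $m_{nj}>0$. This is the same situation with time reversed. Time reversal exchanges $\theta$ with $\bar\theta$ and $f$ with $g$.

**Proof of (c).** By (3), the $m_{ij}$ can be prescribed freely. Take $n=4$, $m_{30}=m_{40}=m_{41}=1$, and all other $m_{ij}=0$ for $j<i$. With $\theta=(0,1,0,0,1)$ we get $H=(1,0,0,1)$, and all other terms of $\lambda_k$ vanish. For $w=(3,-4,0,3)$, we have $2Q=6=\frac13\sum_k H_kw_k^2$. ∎

## 3. Proof of Theorem 2

For $x>0$, define
$$q=e^{-x},\qquad p=\int_0^1e^{-x\xi}d\xi,\qquad b=1-p,\qquad c=p-q,\qquad h=2b/x .$$
Since $b=x\int_0^1(1-\xi)e^{-x\xi}d\xi$ and $c=x\int_0^1\xi e^{-x\xi}d\xi$, we have
$$xq/2\le c\le b\le x/2,\qquad b+c=xp,\qquad q\ge1-2b. \tag{4}$$

### Part (a)

First let $\kappa(t)=e^{-\rho t}$. A subscript $k$ means evaluation at $x_k=\rho\tau_k$. At the indices $0$ and $n+1$, set $p=q=0$ and $b=1$. From (1),
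$$S_{kk}=h_k,\qquad S_{kl}=p_k\,q_{k-1}\cdots q_{l+1}\,p_l\quad(l<k). \tag{5}$$
Put $R_k=p_k-q_kp_{k+1}>0$ and $L_k=p_k-q_kp_{k-1}>0$. Then
$$m_{ij}=R_i\,q_{i-1}\cdots q_{j+2}\,L_{j+1}>0\qquad(i-j\ge2),$$
with empty products equal to $1$. In particular $N_k=0$.

**Step 1: the shares.** We claim that, for $1\le k\le n$,
$$\begin{aligned}c_kp_{k+1}&\le\theta_kR_k\le c_k,&\qquad q_kb_{k+1}&\le\bar\theta_kR_k\le p_kb_{k+1},\\ c_kp_{k-1}&\le\bar\theta_{k-1}L_k\le c_k,& q_kb_{k-1}&\le\theta_{k-1}L_k\le p_kb_{k-1}.\end{aligned} \tag{6}$$
The second line is the time reversal of the first. Since
$$R_k=c_k+q_kb_{k+1}=c_kp_{k+1}+p_kb_{k+1},$$
it suffices to prove the bounds on $\theta_kR_k$. They are trivial for $k=n$.

For $k<n$, the upper bound is equivalent to $x_kq_kb_{k+1}\le x_{k+1}c_k$. The lower bound is equivalent to $x_kp_kb_{k+1}\ge x_{k+1}p_{k+1}c_k$, that is, to $b_kb_{k+1}\ge c_kc_{k+1}$. Both follow from (4).

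**Step 2: the cost.** For $1\le k<n$, we have $f_k=(\bar\theta_{k-1}L_k)(\bar\theta_{k+1}R_{k+1})$. By (6),
$$c_kp_{k-1}q_{k+1}b_{k+2}\le f_k\le c_kp_{k+1}b_{k+2}. \tag{7}$$
The upper bound, its time reversal and $c\le b$ give
$$\max(f_{k-1},g_{k+1})\le p_kb_{k-1}b_{k+1}\qquad(1\le k\le n).$$

**Step 3: the gain.** Let $k<n$. For $k+2\le j\le n$, put $W_j=R_j\,q_{j-1}\cdots q_{k+2}$. These numbers telescope to $\sum_jW_j=p_{k+2}$. By (6) and (4), both
$$\bar\theta_{k-1}m_{j,k-1}=\bar\theta_{k-1}L_kq_{k+1}W_j\qquad\text{and}\qquad\theta_km_{jk}=\theta_kL_{k+1}W_j$$
are at least $c_kp_{k-1}q_{k+1}W_j$.

Now use (7) and $p_{k+2}+b_{k+2}=1$. The terms of $H_k$ with $j\ge k+2$, together with $f_k$, sum to at least $c_kp_{k-1}q_{k+1}$. This is trivially true for $k=n$ as well. Adding the time-reversed bound gives
$$H_k+f_k+g_k\ge c_k\,(p_{k-1}q_{k+1}+p_{k+1}q_{k-1}).$$

**Step 4: the total.** Drop the subscript $k$, and write $b_\pm=b_{k\pm1}$. By (5),
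$$d_k=h-2p+q+c(b_-+b_+)+qb_-b_+ .$$
By Step 3 and $q_{k\pm1}\ge1-2b_\pm$,
$$H_k+f_k+g_k\ge c\,(2-3b_--3b_++4b_-b_+).$$
Combining these with Step 2,
$$\lambda_k\ge h-2p+q+\tfrac23c+\tfrac13c\,b_-b_+\ge\gamma(x_k),\qquad \gamma:=h-\tfrac43p+\tfrac13q .$$
The function $3x^2\gamma(x)=2x-6+(x^2+4x+6)e^{-x}$ vanishes at $0$. Its derivative is $2-(x^2+2x+2)e^{-x}>0$. Hence $\gamma>0$.

**Step 5: general $\kappa$.** The parameters $\theta_i$ do not depend on $\rho$. On the convex cone where $m_{ij}\ge0$ for $i-j\ge2$, the function $\lambda_k$ is a sum of minima of linear functions of $S$. The integral of a minimum is at most the minimum of the integrals. Therefore
$$\lambda_k\ge\int\gamma(\rho\tau_k)\,d\nu(\rho)>0 .$$

### Part (b)

Take $n=2B+3$ and $k=B+2$. Let $\tau_k=1$, and let all other steps equal $\delta$. Suppose that a splitting exists, with $T_{ij}=0$ for $|i-j|>B$. Then $m_{ij}(T)=0$ for $i-j>B+1$, and $m_{ij}(T)\le m_{ij}(S)$ always. By (3),
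$$0\le T_{kk}\le\sum_{j<k\le i,\ i-j\le B+1}m_{ij}(S). \tag{8}$$

The sum involves only entries $S_{ij}$ with $1\le j\le k\le i\le n$. As $\delta\to0$, such an entry tends to $\kappa_\alpha(1)$ if $j<k<i$. It tends to $\int_0^1\kappa_\alpha$ if exactly one index equals $k$. So every term in (8) tends to $0$, except
$$d_k\to\frac2{\Gamma(3-\alpha)}-\frac2{\Gamma(2-\alpha)}+\frac1{\Gamma(1-\alpha)}=-\frac{\alpha(1-\alpha)}{\Gamma(3-\alpha)}<0 .$$
This contradicts (8) for small $\delta$. ∎

## 4. Proof of Theorem 3

Theorems 3 and 4 use one stored energy for each exponential. This device is familiar from passivity theory and from diffusive representations of fractional operators.

Suppose that a scheme applied to $e^{-\rho t}$ gives
$$S_{kk}=D_k,\qquad S_{kl}=y_k\,q_{k-1}\cdots q_{l+1}\,z_l\quad(l<k).$$
Let $X_0=0$ and $X_k=q_kX_{k-1}+z_kw_k$. Then $2w_k\sum_l a^{(k)}_{k-l}w_l=D_kw_k^2+2y_kw_kX_{k-1}$. Expanding the squares shows that this equals
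$$X_k^2-X_{k-1}^2+(1-q_k^2)\Big(X_{k-1}+\frac{y_k-q_kz_k}{1-q_k^2}\,w_k\Big)^2+\mu_kw_k^2, \tag{9}$$
where
$$\mu_k=D_k-\frac{y_k^2+z_k^2-2q_ky_kz_k}{1-q_k^2}.$$

In both applications, $D_k,y_k,z_k=O(\min(1,\rho^{-1}))$, and $y_k-q_kz_k=O(\rho)$ as $\rho\to0$. So every term is $\nu$-integrable. Integrating (9) gives a gradient structure with $G_k=\int X_k^2\,d\nu$ and weights $\int\mu_k\,d\nu$.

**The bound.** For the kernels (1), formula (5) gives $y_k=z_k=p_k$ and $D_k=h_k$. Hence
$$\mu_k=h_k-\frac{2p_k^2}{1+q_k}=\frac2{x_k}-\frac{4(1-q_k)}{x_k^2(1+q_k)}=\psi(x_k).$$

**Sharpness.** Take a uniform mesh with step $\tau$, and $w_k=(-1)^k$. For a single exponential,
$$\frac{w^TSw}n=h-2p^2\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)(-q)^{j-1}\longrightarrow h-\frac{2p^2}{1+q}=\psi(\rho\tau)\qquad(n\to\infty).$$
The left side is nonnegative. It is at most $h$, because the alternating sum is nonnegative. By dominated convergence, $2Q/n\to\Lambda(\tau)$ for every admissible $\kappa$. So any valid $\phi$ satisfies $\phi(\tau)\le\Lambda(\tau)$.

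**The constant.** In the following sums, $j$ runs over the odd positive integers. From $\tanh(x/2)=\sum_j4x/(x^2+j^2\pi^2)$ and $\sum_j4/(j\pi)^2=\frac12$, we get
$$\psi(x)=\sum_j\frac{16x}{j^2\pi^2(x^2+j^2\pi^2)} .$$
Also $\int_0^\infty x^\alpha(x^2+y^2)^{-1}dx=\pi y^{\alpha-1}/(2\cos\frac{\pi\alpha}2)$ for $y>0$. For $\kappa_\alpha$, termwise integration gives
$$\Lambda(\tau)=16\,\tau^{-\alpha}\sin\frac{\pi\alpha}2\,\sum_j(j\pi)^{\alpha-3}.$$
Since $a_0^{(k)}=\tau_k^{-\alpha}/\Gamma(3-\alpha)$, this is the stated formula. ∎

## 5. Proof of Theorem 4

Let $t_k^*=t_{k-1}+(1-\alpha/2)\tau_k$. Alikhanov's kernels are defined by
$$\sum_{l=1}^k a^{(k)}_{k-l}w_l=\int_0^{t_k^*}\kappa_\alpha(t_k^*-s)\,v(s)\,ds .$$
Here $v=w_k/\tau_k$ on $(t_{k-1},t_k^*)$. On $(t_{l-1},t_l)$ with $l<k$,
$$v(s)=\frac{w_l}{\tau_l}+\frac{2s-t_{l-1}-t_l}{\tau_l+\tau_{l+1}}\Big(\frac{w_{l+1}}{\tau_{l+1}}-\frac{w_l}{\tau_l}\Big).$$

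**Step 1: one exponential.** Put
$$J(x)=\int_0^1(1-2\xi)e^{-x\xi}d\xi=x\int_0^1\xi(1-\xi)e^{-x\xi}d\xi>0 .$$
Then $\int_{t_{l-1}}^{t_l}e^{-\rho(t_l-s)}v(s)\,ds=P_lw_l+Y_{l+1}w_{l+1}$, where
$$P_l=p_l-\frac{J(x_l)}{1+r_{l+1}},\qquad Y_l=\frac{J(x_l/r_l)}{r_l(1+r_l)} .$$
Set $Y_1=0$ and choose any $r_{n+1}>0$. The scheme has the form in §4, with
$$y_k=q_k^{1-\alpha/2},\qquad z_k=P_k+q_kY_k,\qquad D_k=\frac{2(1-y_k)}{x_k}+2y_kY_k .$$

**Step 2: a pointwise bound.** Drop the subscript $k$. We have
$$\mu=\frac{2(1-y)}x+2yY-y^2-\frac{(P-qy+qY)^2}{1-q^2}.$$
Since $p-J=\int_0^12\xi e^{-x\xi}d\xi\ge q$, we have $q\le P\le p$. Thus $P-qy+qY\ge0$, and replacing $P$ by $p$ can only decrease $\mu$. Expanding,
$$\mu\ge F(y)+2Y\,\frac{y-qp}{1-q^2}-\frac{Y^2}{e^{2x}-1}\ge F(y)-\frac{Y^2}{2x},$$
where we used $y\ge q$ and put
$$F(y)=\frac{2(1-y)}x-\frac{y^2+p^2-2qyp}{1-q^2}.$$

The function $F$ is concave, and it decreases for $y\ge q$. Also
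$$F(p)=\psi(x),\qquad F(q)=1-\frac{(1-p)^2}{1-q^2}\ge p,$$
the inequality holding because $1-p\le1-q^2$. Jensen's inequality gives $\sqrt q\le p$, so
$$q\le y=q^{1-\alpha}(\sqrt q)^\alpha\le(1-\alpha)q+\alpha p .$$
By monotonicity and concavity of $F$,
$$\mu\ge\alpha\psi(x)+(1-\alpha)p-\frac{Y^2}{2x}. \tag{10}$$

**Step 3: integration.** In the variable $x=\rho\tau_k$,
$$d\nu=\frac{\tau_k^{-\alpha}x^{\alpha-1}}{\Gamma(\alpha)\Gamma(1-\alpha)}\,dx,\qquad \int_0^\infty(1-\alpha)\,p\,x^{\alpha-1}dx=\Gamma(\alpha).$$
Since $e^{-x\xi}\le(1+x\xi/4)^{-4}$,
$$J(x)\le x\int_0^1\frac{\xi(1-\xi)}{(1+x\xi/4)^4}\,d\xi=\frac{x}{6(1+x/4)^2}.$$
The integral is evaluated by the substitution $\xi\mapsto(1+x/4)\xi/(1+x\xi/4)$. For $k\ge2$ and $r=r_k$, it follows that
$$\int_0^\infty\frac{Y^2}{2x}\,x^{\alpha-1}dx\le\frac{r^{\alpha-3}}{72(1+r)^2}\int_0^\infty\frac{x^\alpha\,dx}{(1+x/4)^4}=\frac{r^{\alpha-3}\,4^\alpha\,\Gamma(1+\alpha)\Gamma(3-\alpha)}{108(1+r)^2}.$$
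Log-convexity of $\Gamma$ gives $\Gamma(3-\alpha)\le2^{1-\alpha}$, so the right side is at most $\eta_k\Gamma(\alpha)$. Integrating (10) now gives the stated weights.

The number $\eta_k$ decreases in $r_k$. For $r_k\ge1/6$,
$$\eta_k\le\frac{144}{49}\,\alpha\,3^{-\alpha}\le\frac{144}{49\,e\ln3}<1,$$
because $e\ln3>2.98$ and $144/49<2.94$.

**Step 4: a restriction is necessary.** Take the steps $(1,\delta,1)$ and let $\delta\to0$. From the definition, $a_0^{(2)}=O(\delta^{-1})$ and $a_0^{(3)}=O(1)$, while
$$\delta\,a_1^{(3)}\to\int_0^1(1-2\xi)\,\kappa_\alpha(1-\alpha/2+\xi)\,d\xi>0 .$$
So the principal minor $4a_0^{(2)}a_0^{(3)}-(a_1^{(3)})^2$ of $S$ is negative for small $\delta$. ∎

## 6. Consequences and limits

All the bounds extend to $w_k$ in a real Hilbert space, by expansion in an orthonormal basis. The proof of the global-in-time $H^1$ bound for subdiffusion in [6, §4.1] uses its mesh condition only through $Q\ge0$. That bound therefore holds whenever all $r_k\ge1/6$.

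Theorem 1 is a sufficient condition, not a characterization of all positive definite kernels. It bounds the full quadratic form and does not assert a step-by-step gradient structure, as [4, 5] do under their stronger hypotheses. The weights in Theorem 3 are optimal. I do not claim that the threshold $1/6$ in Theorem 4 is optimal.
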